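\documentclass[a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\lamb}{\lambda_{\mathrm{bot}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp stability for all finite bubble configurations\\ on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal residual stability rate for the critical Poincar\'e--Sobolev equation near sums of $m$ hyperbolic and $k$ Euclidean bubbles, for all $m$ and $k$, all $n\ge4$, and all $\lambda\le(n-1)^2/4$. For $\lambda>n(n-2)/4$ the rate is linear in dimensions four and five. In dimension six it loses the square root of a logarithm exactly when $m+k\ge2$. For $n\ge7$ it is linear if $m,k\le1$ and has exponent $\frac{n+2}{2(n-2)}$ otherwise. For $\lambda\le n(n-2)/4$ different rates occur, and we find them as well. All rates are attained by nonnegative functions. The estimates hold globally for nonnegative functions of bounded energy, with no exceptional values of $\lambda$. The method also gives the optimal rate for subcritical powers.
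\end{abstract}

\noindent\textbf{Keywords}: Poincar\'e--Sobolev equation, hyperbolic space, Struwe decomposition, quantitative stability.

\noindent\textbf{MSC2020}: 35B35, 35B33, 35J61.

\section{Introduction and main results}

The subject of this paper is the critical Poincar\'e--Sobolev equation
\begin{equation}\label{eq}
-\Delta u-\lambda u=|u|^{p-1}u\quad\text{in }\HH^n,\qquad p=\frac{n+2}{n-2},
\end{equation}
where $\Delta$ is the Laplace--Beltrami operator. Except in Theorem~\ref{T5}, we fix $n\ge4$ and $\lambda\le\lamb$, and we write
\[
\lamb=\frac{(n-1)^2}4,\qquad \lambda_c=\frac{n(n-2)}4,\qquad \mu=\lambda-\lambda_c,\qquad \beta=\frac{n-2}2 .
\]
Let $X$ be the completion of the real space $C_c^\infty(\HH^n)$ for the inner product
\[
\ip uv=\int_{\HH^n}(\nabla u\cdot\nabla v-\lambda uv),
\]
with norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$. It equals $H^1(\HH^n)$ for $\lambda<\lamb$ and is larger for $\lambda=\lamb$. Put
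\[
P=-\Delta-\lambda,\qquad \cR(u)=Pu-|u|^{p-1}u,\qquad \Gamma(u)=\|\cR(u)\|_* .
\]
We ask how well $\Gamma(u)$ controls the distance from $u$ to a finite sum of bubbles.

Bubbles are of two kinds. By Mancini and Sandeep \cite{MS}, equation \eqref{eq} has a positive solution in $X$ if and only if $\lambda>\lambda_c$. This solution is unique up to isometries, radially decreasing, and extremal for the Poincar\'e--Sobolev inequality; see also \cite{TT} for $\lambda=\lamb$. The \emph{hyperbolic bubble} $H_z$ is the solution centered at $z$. For $\xi\in\HH^n$, $0<\eps\le1$ and $r=d(\cdot,\xi)$, the \emph{Euclidean bubble} $B_{\xi,\eps}$ is the projection used in \cite{WYY}:
\[
B_{\xi,\eps}=P^{-1}U_{\xi,\eps}^p,\qquad
U_{\xi,\eps}=c_n\Bigl(\frac{\eps}{\eps^2\cosh^2\frac r2+4\sinh^2\frac r2}\Bigr)^{\beta},\qquad c_n=[n(n-2)]^{\beta/2}.
\]
In the ball model, $U_{\xi,\eps}$ is the conformal image of an Aubin--Talenti bubble.

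The qualitative decomposition of Palais--Smale sequences is due to Struwe \cite{St} in the Euclidean case and to Bhakta and Sandeep \cite{BS} on $\HH^n$. On $\RR^n$ it was quantified by Ciraolo, Figalli and Maggi \cite{CFM} for one bubble. Several bubbles were treated by Figalli and Glaudo \cite{FG} for $n\le5$ and by Deng, Sun and Wei \cite{DSW} for $n\ge6$. Closed manifolds and bounded domains are studied in \cite{CK,CKW}. For the stability of the inequality itself, which goes back to \cite{BE}, see \cite{BGKM1,LSW}.

On $\HH^n$, Bhakta, Ganguly, Karmakar and Mazumdar proved a linear estimate near one hyperbolic bubble \cite{BGKM1}, and near several when $p>2$ \cite{BGKM2}. They showed that it fails for several bubbles when $p\le2$, and left the correct rate open. The work closest to ours is that of Wei, Yan and Yang \cite{WYY}. For $\lambda_c<\lambda<\lamb$ they found the sharp rate near one bubble of each kind. For other mixed configurations they obtained qualitative approximation and left the sharp estimates open.

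A \emph{configuration} $\theta$ of type $(m,k)$ is a list $W_1,\dots,W_{m+k}$ of $m$ hyperbolic and $k$ Euclidean bubbles. Set
\[
\Sigma_\theta=\sum_aW_a,\qquad q_{ab}=\ip{W_a}{W_b}>0,\qquad
Q_\theta=\sum_{a<b}q_{ab}+\sum_{W_a\text{ Euclidean}}\omega(\eps_a),
\]
where $\eps_a$ is the scale of $W_a$ and
\[
\omega(\eps)=\begin{cases}\eps^2\log(2/\eps),&\mu\ne0,\ n=4,\\ \eps^2,&\mu\ne0,\ n\ge5,\\ \eps^{n-2},&\mu=0.\end{cases}
\]
By Lemma~\ref{sep}, $Q_\theta\to0$ is the usual separation condition of the profile decomposition. Let $\cM$ be the set of all finite sums of bubbles, including $0$. With $\Lambda(t)=\log(e+1/t)$, define
\[
\Psi(t)=\begin{cases}t,&p>2,\\ t\sqrt{\Lambda(t)},&p=2,\\ t^{p/2},&p<2.\end{cases}
\]
For the critical power, these cases are $n=4,5$, $n=6$, and $n\ge7$. All rate functions are set equal to zero at $t=0$.

\begin{theorem}\label{T1}
Let $\lambda_c<\lambda\le\lamb$ and $m+k\ge1$. There are $\eta,C>0$, depending only on $n,\lambda,m,k$, with the following property. If $u\in X$ satisfies
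\begin{equation}\label{hyp}
\|u-\Sigma_{\theta_*}\|+Q_{\theta_*}<\eta
\end{equation}
for some $\theta_*$ of type $(m,k)$, then for some $\theta$ of the same type
\[
Q_\theta+\sum_a|\ip{u-\Sigma_\theta}{W_a}|\le C\Gamma(u),\qquad
\|u-\Sigma_\theta\|\le C\,\Theta_{m,k}(\Gamma(u)).
\]
Here $\Theta_{m,k}(t)=t$ if $m+k=1$, or if $n\ge7$ and $m=k=1$. In all other cases $\Theta_{m,k}=\Psi$.
\end{theorem}

For $m=k=1$ and $\lambda<\lamb$ this is \cite[Theorem 1.1]{WYY}, with the bound on $\ip{u-\Sigma_\theta}{W_a}$ replacing their bound on the coefficients. Theorem~\ref{T1} covers every configuration and every $\lambda$ for which hyperbolic bubbles exist.

For $\lambda\le\lambda_c$ only Euclidean bubbles remain. Their self-energy now competes with their interaction, and the rates change.

\begin{theorem}\label{T2}
Let $\lambda\le\lambda_c$ and $k\ge1$. There are $\eta,C>0$, depending only on $n,\lambda,k$, such that \eqref{hyp} for type $(0,k)$ implies
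\[
Q_\theta^{\frac{n-1}{n-2}}\le C\Gamma(u),\qquad \|u-\Sigma_\theta\|\le C\,\Theta_{0,k}(\Gamma(u))
\]
for some $\theta$ of that type, where $\Theta_{0,k}(t)$ is given by
\[
\begin{array}{c|c|cccc}
&k=1&k\ge2,\ n=4&k\ge2,\ n=5&k\ge2,\ n=6&k\ge2,\ n\ge7\\ \hline
\lambda<\lambda_c&t&t^{2/3}/\Lambda(t)&t^{3/4}&t^{4/5}\sqrt{\Lambda(t)}&t^{\frac{n+2}{2(n-1)}}\\[2pt]
\lambda=\lambda_c&\Psi(t)&t\sqrt{\Lambda(t)}&t^{7/8}&t^{4/5}&t^{\frac{n+2}{2(n-1)}}
\end{array}
\]
\end{theorem}

None of these rates can be improved, even if the comparison is made with all of $\cM$.

\begin{theorem}\label{T3}
In every case of Theorems~\ref{T1} and~\ref{T2}, there are $c>0$, nonnegative $u_\ell\in X$, and $\theta_\ell$ of type $(m,k)$ such that
\[
\|u_\ell-\Sigma_{\theta_\ell}\|+Q_{\theta_\ell}\to0,\qquad 0<\Gamma(u_\ell)\to0,\qquad
\dist(u_\ell,\cM)\ge c\,\Theta_{m,k}(\Gamma(u_\ell)).
\]
\end{theorem}

The global estimates in \cite{BGKM2,WYY} concern particular energy levels, and they either exclude resonant $\lambda$ or constrain the mass. With all types available, a bound on the norm is enough.

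\begin{theorem}\label{T4}
Let $\lambda\le\lamb$ and $K>0$. There is $C=C(n,\lambda,K)$ such that
\[
\dist(u,\cM)\le C\,\Theta_{0,2}(\Gamma(u))\qquad\text{for all }u\in X\text{ with }u\ge0,\ \|u\|\le K .
\]
More precisely, if $\Gamma(u)\le1/C$, then either $\|u\|\le C\Gamma(u)$, or $u$ satisfies \eqref{hyp} for a type with $m+k\le C$.
\end{theorem}

The last result answers the question of \cite{BGKM2} for subcritical powers. Here $H_z$ is the positive solution for the given $p$, and there are no Euclidean bubbles.

\begin{theorem}\label{T5}
Let $n\ge3$, $1<p<\frac{n+2}{n-2}$ and $\lambda<\lamb$. Then Theorems~\ref{T1} and~\ref{T3} hold for all types $(m,0)$, and Theorem~\ref{T4} holds with the rate $\Psi$. The constants also depend on $p$.
\end{theorem}

We do not treat the critical equation in dimension three, or subcritical powers at $\lambda=\lamb$.

The main tool is Lemma~\ref{pot}. For positive supersolutions $u$ and $v$, the energy of $\min\{u,tv\}$ is at most $t\ip uv$. This controls $u$ on the sets where $u/v$ has a given size. The Hardy inequality of Devyver, Fraas and Pinchover \cite{DFP} makes these sets almost orthogonal. Both ingredients are known. Together they give the sharp dual norm of the nonlinear interaction for every kind of pair, without the pointwise remainder estimates of \cite{DSW}. It was observed in \cite{CKW} that those estimates are needed only for $n=6$; here they are avoided in that dimension too.

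To bound $Q_\theta$ we order the Euclidean bubbles by scale, as in \cite{Ba,FG,DSW}, and the hyperbolic ones by height in a half-space model. The reduced equations then form a triangular system. For $\lambda\le\lambda_c$ the scale equations can balance, and we use the center equation of an outermost bubble. A similar cancellation, between the linear and boundary terms of a single bubble, produces the exponent $\frac{n+2}{2(n-1)}$ in \cite{CKW}. The choice of parameters and the comparison with $\cM$ follow \cite{WYY}, and the sharpness examples use finite-dimensional reduction as in \cite{DSW}.

Sections~\ref{S2} and~\ref{S3} contain the single-bubble and interaction estimates. Sections~\ref{S4} and~\ref{S5} treat $\lambda>\lambda_c$ and $\lambda\le\lambda_c$, respectively. Section~\ref{S6} proves Theorems~\ref{T4} and~\ref{T5}.

We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. The symbol $O_*(t)$ denotes a term of dual norm $O(t)$, and $D(x,R)$ is a geodesic ball.

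\section{Hyperbolic and projected Euclidean bubbles}\label{S2}

\subsection{Energy space and Green kernel}

Put $p_*=(p+1)/p$ and $\gamma=\frac{n-1}2+\sqrt{\lamb-\lambda}$. By \cite{MS}, $\|u\|_s\lesssim\|u\|$ for $2<s\le\frac{2n}{n-2}$, also when $\lambda=\lamb$. Hence $\|f\|_*\lesssim\|f\|_{p_*}$.

The height $\mathsf y$ in a half-space model satisfies $P\mathsf y^\gamma=0$, so
\begin{equation}\label{gs}
\|u\|^2=\int\mathsf y^{2\gamma}|\nabla(\mathsf y^{-\gamma}u)|^2=\int|\nabla u-\gamma u\nabla\log\mathsf y|^2 .
\end{equation}
Thus $u_\pm\in X$ and $\ip{u_+}{u_-}=0$. In particular, $|f_1|\le f_2$ implies $\|f_1\|_*\le\|f_2\|_*$. Moreover $\|u\|_{H^1(D(x,R))}\le C_R\|u\|$, and the local Hardy inequality gives, for $r=d(\cdot,x)$,
\begin{equation}\label{hardy}
\|f\one_{r<1}\|_*\lesssim\|rf\|_{L^2(r<1)} .
\end{equation}

Let $g(r)$ be the Green kernel of $P$, so that $P^{-1}f=g*f$. Let $h>0$ be the regular radial solution of $Ph=0$ with $h(0)=1$. The radial equation gives the standard bounds
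\[
g\sim r^{2-n}\ (r\le1),\quad g\sim e^{-\gamma r}\ (r\ge1),\quad -g'\sim\frac g{\min\{r,1\}},\quad |h'|\lesssim h\lesssim(1+r)e^{(\gamma+1-n)r}.
\]
Also $g'/g\to-\gamma$ at infinity, and $g/h$ is decreasing. We use the norm $\|f\|_T=\|f\|_\infty+\|f\|_{p_*}$. Since $g\in L^1+L^{p+1}$, we have $\|g*f\|_\infty\lesssim\|f\|_T$.

The mean of $g(d(\cdot,y))$ over the sphere of radius $r$ about $x$ is $g(\max\{r,d\})h(\min\{r,d\})$, where $d=d(x,y)$. For $f$ radial about $x$, this yields
\begin{equation}\label{newton}
g*f(r)=g(r)\int_{D(x,r)}fh+h(r)\int_{D(x,r)^c}fg .
\end{equation}
The derivative of $g*f$ is obtained by replacing $g(r),h(r)$ by $g'(r),h'(r)$. The spherical mean is at most $g(d)h(r)$. Therefore
\begin{equation}\label{mean}
\int fW\le W(x)\int fh\qquad\text{if $f\ge0$ is radial about $x$ and $W=g*F$, $F\ge0$.}
\end{equation}

\subsection{Hyperbolic decay and nondegeneracy}

\begin{lemma}\label{H}
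Let $H$ be a hyperbolic bubble. Then $H\sim e^{-\gamma r}$, $H'/H\to-\gamma$, $|\nabla H|+|\nabla^2H|\lesssim H$, and $\int H^ph<\infty$. The kernel of $P-pH^{p-1}$ in $X$ is spanned by the center derivatives of $H$.
\end{lemma}

\begin{proof}
Since $H$ is decreasing and lies in $L^s$ for $s>2$, we have $H\lesssim e^{-\kappa r}$ for every $\kappa<\frac{n-1}2$. As $\gamma<n/2$, we may choose $p\kappa>\gamma$. For subcritical $p$, such a $\kappa$ exists because $r^{-1}\log H\to-\gamma$ \cite[Lemma 3.4]{MS}. Then $\int H^ph<\infty$. For $f=H^p$, the second term in \eqref{newton} and its derivative are $o(g)$. This gives the asymptotics of $H$ and $H'$, and the equation bounds the Hessian.

For $\lambda<\lamb$ the kernel was determined in \cite[Theorem 1.1]{GS}. Let $\lambda=\lamb$. We use the Pohozaev method of \cite{SW}. Write $\mathsf s=\sinh r$, $\mathsf c=\cosh r$ and $\mathfrak q(v)=\|v\|^2-p\int H^{p-1}v^2$. Expand a kernel element in spherical harmonics.

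The function $v=-H'>0$ solves the radial equation of degree one. For a component $\phi$ of degree $j\ge1$, the ground state identity and Fatou's lemma give
\[
0=\mathfrak q(\phi)\ge\int v^2|\partial_r(\phi/v)|^2+\bigl(j(j+n-2)-(n-1)\bigr)\int\mathsf s^{-2}\phi^2 .
\]
So these components are center derivatives.

Suppose that $\phi$ is a radial kernel element with $\phi(0)>0$. Then $\int H^p\phi=0$, so $\phi$ has a zero. It has only one. Otherwise a nonzero combination of its restrictions to the first two nodal sets would be orthogonal to $H$ and annihilate $\mathfrak q$. Since $H$ is extremal, $\mathfrak q\ge0$ on $H^\perp$. The combination would therefore be a compactly supported kernel element, which is impossible. For $f=\phi/H$ we obtain
\begin{equation}\label{fprime}
\mathsf s^{n-1}H^2f'=(p-1)\int_r^\infty\mathsf s^{n-1}H^p\phi<0\qquad(r>0).
\end{equation}
For positive radial solutions $u$, the function
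\[
J[u]=\tfrac12\mathsf s^nu'^2+\beta\mathsf s^{n-1}\mathsf c\,uu'+\tfrac12(\lambda-\beta)\mathsf s^nu^2+\tfrac1{p+1}\mathsf s^nu^{p+1}
\]
satisfies $J[u]'=\mu\mathsf s^{n-1}\mathsf c\,u^2$. Hence $J[H]>0$ for $r>0$. Let $\dot J$ be the linearization of $J$ at $H$ in the direction $\phi$, so that $\dot J'=2\mu\mathsf s^{n-1}\mathsf cH\phi$. Then
\[
Y=\dot J-2fJ[H]=(\mathsf s^nH'+\beta\mathsf s^{n-1}\mathsf cH)Hf'+\tfrac{p-1}{p+1}\mathsf s^nH^{p+1}f
\]
satisfies $Y(0)=0$ and $Y'=-2f'J[H]>0$.

On the other hand, $\phi$ is radial and lies in $L^s$ for $s>2$. Local elliptic estimates give $f=O(e^{\epsilon r})$ for every $\epsilon>0$. By \eqref{fprime}, $Y=O(e^{(n-(p+1)\gamma+\epsilon)r})$. Since $(p+1)\gamma=\frac{n(n-1)}{n-2}>n$, we get $Y\to0$, a contradiction.
\end{proof}

\subsection{Projection and residual estimates}

The estimates below extend those of \cite[Section 2]{WYY} to all $\lambda\le\lamb$. Write $U=U_{\xi,\eps}$, $F=U^p$, $B=g*F$ and $\rho=\min\{1,\eps+r\}$. Then
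\[
PU=F-\mu U,\qquad U\sim\eps^\beta\rho^{2-n}e^{-\beta r},\qquad p\beta=\beta+2 .
\]
A \emph{normalized derivative} $\partial$ is either $\cD=\eps\partial_\eps$ or $\eps$ times a unit-speed derivative in $\xi$. By the explicit formula, normalized derivatives of $U$ of order at most two are $O(U)$.

Let $\mathsf U=c_n(1+|y|^2)^{-\beta}$ and $A=\int_{\RR^n}\mathsf U^p$. If $\delta\le1$ and $\eps/\delta\to0$, rescaling gives
\begin{equation}\label{mass}
\eps^{-\beta}\!\int_{r<\delta}F\to A,\qquad \eps^{-\beta}\!\int_{r<\delta}\cD F\to\beta A,\qquad \int_{R\eps<r<1}F\lesssim R^{-2}\eps^\beta .
\end{equation}
For $\mu=0$, conformal covariance gives the exact formula
\begin{equation}\label{exact}
B=U-c_n\eps^\beta(4+\eps^2)^{-\beta}\cosh^{-2\beta}(r/2).
\end{equation}
Set $\varphi=\eps^\beta$ if $\mu=0$. If $\mu\neq0$, set $\varphi=\eps\log(2/\rho)$ for $n=4$ and $\varphi=\eps^\beta\rho^{4-n}$ for $n\ge5$.

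\begin{lemma}\label{B}
For $0<\eps\le1$,
\begin{gather}
\eps^\beta g(\eps+r)\lesssim B\lesssim\eps^\beta g(\eps+r)+\eps^{\beta+2}B_{\xi,1},\qquad B_{\xi,1}\in L^\infty\cap L^{p+1},\label{B1}\\
|\partial B|\lesssim B,\qquad|\nabla B|\lesssim B/\rho,\qquad g*(\rho^{3/2}F\one_{r<1})\lesssim\eps^{3/2}B.\label{B2}
\end{gather}
On $\{r\le1\}$ we have $B\sim U$ and $|B-U|+|\partial B-\partial U|\lesssim\varphi$.
\end{lemma}

\begin{proof}
The lower bound comes from $F\one_{r<\eps}$, because $g$ decreases. Let $0\le\sigma<2$ and $f=\rho^\sigma F\one_{r<1}$. The two terms in \eqref{newton} satisfy
\[
g(r)\int_{D(\xi,r)}fh\lesssim\eps^{\beta+\sigma}g(\eps+r),\qquad h(r)\int_{D(\xi,r)^c}fg\lesssim\eps^{\beta+2}\rho^{\sigma-n}\one_{r<1}.
\]
So $g*f\lesssim\eps^{\beta+\sigma}g(\eps+r)$. Together with $F\one_{r>1}\lesssim\eps^{\beta+2}U_{\xi,1}^p$, this proves \eqref{B1}, the last bound in \eqref{B2}, and $B\sim U$ on $\{r\le1\}$.

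From $|\partial F|\lesssim F$ we get $|\partial B|\lesssim B$, and in particular $|\nabla B|\lesssim B/\eps$. Differentiating \eqref{newton} gives $|\nabla B|\lesssim B/\min\{r,1\}$.

Fix a smooth cutoff $\chi(r)\ge0$, equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. Then
\begin{equation}\label{corr}
P(B-\chi U)=\mu\chi U+f_0,\qquad f_0=(1-\chi)F+2\nabla\chi\cdot\nabla U+U\Delta\chi,\qquad\|f_0\|_T\lesssim\eps^\beta .
\end{equation}
The same holds with $\partial B,\partial U,\partial F$ in place of $B,U,F$. Finally, \eqref{newton} gives $|\mu|\,g*(\chi U)\lesssim\varphi$ on $\{r\le1\}$.
\end{proof}

\begin{proposition}\label{E}
Let $E=F-B^p=\cR(B)$, $s(\eps)=-\langle E,\cD B\rangle$ and $\omega=\omega(\eps)$. For small $\eps$,
\begin{gather}
|E|+|\partial E|\lesssim U^{p-1}\varphi\lesssim\rho^{3/2}F\ \text{ on }\{r\le1\},\qquad\|(|E|+|\partial E|)\one_{r>1}\|_T\lesssim\eps^{\beta+2},\label{E1}\\
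\|E\|_*+\|\partial E\|_*\lesssim\omega\ \ (\mu\ne0),\qquad\|E\|_*+\|\partial E\|_*\lesssim\Psi(\omega)\ \ (\mu=0),\label{E2}\\
s(\eps)=\int_{r<1}(B-U)\cD F+O(\eps\omega).\label{E3}
\end{gather}
Moreover, $s(\eps)\sim\omega$ if $\mu>0$, and $-s(\eps)\sim\omega$ if $\mu\le0$. For center derivatives, $\langle E,\partial B\rangle=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{B} and the mean value theorem give \eqref{E1}. By \eqref{hardy}, the interior part of \eqref{E2} is at most $C\|\rho U^{p-1}\varphi\|_{L^2(r<1)}$. Since $U^{p-1}\sim\eps^2\rho^{-4}$ there, radial integration proves \eqref{E2}.

On $\{r\le1\}$ we have $-E\,\cD B=(B-U)\cD F+O(U^{p-1}\varphi^2)$. The integral of the error is $O(\eps^4|\log\eps|^3)$ for $\mu\ne0$, and $O(\eps^n|\log\eps|)$ for $\mu=0$. The region $\{r>1\}$ contributes $O(\eps^n)$. This proves \eqref{E3}.

For $\mu=0$, \eqref{mass} and \eqref{exact} now give $-s\sim\eps^{n-2}$. For $\mu\ne0$, \eqref{corr} and the symmetry of $P$ give
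\[
s(\eps)=\int(\mu\chi U+f_0)\cD B+O(\eps\omega)=\mu\int_{r<1}U\cD U+O\Bigl(\int_{r<1}U\varphi+\eps^{n-2}+\eps\omega\Bigr).
\]
The error is $o(\omega)$. If $n\ge5$, then $\eps^{-2}\int_{r<1}U\cD U\to\int_{\RR^n}\mathsf U^2$. If $n=4$, then $\cD U=(1+O(\eps^2\rho^{-2}))U$, so $\int_{r<1}U\cD U\sim\omega$. The last assertion follows from oddness.
\end{proof}

\subsection{Parameters and weak limits}

Every bubble $W$ has a center $x$, a scale $\eps$, a source $F=PW>0$, and a defect $E=F-W^p$. For $H_z$ we put $\eps=1$, and the normalized derivatives are the center derivatives. With $r=d(\cdot,x)$ and $\rho=\min\{1,\eps+r\}$, the preceding lemmas give
\begin{equation}\label{W}
\|W\|\sim1,\quad W\lesssim\eps^{-\beta},\quad|\partial W|+\rho|\nabla W|\lesssim W,\quad|\partial F|\lesssim F,\quad\int|f|W\lesssim\eps^\beta\|f\|_T .
\end{equation}
They also give \emph{tightness}: $\|W\|_{L^{p+1}(r>R\eps)}+\|F\|_{L^{p_*}(r>R\eps)}\to0$ as $R\to\infty$, uniformly over all bubbles.

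Near a given bubble we use the charts $W(t)=H_{\exp_xt}$ and $W(t)=B_{\exp_x(\eps t'),\,\eps e^{t_0}}$, with $|t|\le1$. The derivatives of $F(t)$ up to order two are $O(F(0))$. Hence $t\mapsto W(t)\in X$ has uniformly bounded $C^2$ norm, and $W(t)\sim W(0)$ pointwise.

A \emph{frame} is a sequence $(x_\ell,\eps_\ell)$ with $\eps_\ell\equiv1$ or $\eps_\ell\to0$. Let $(v_\ell)$ be bounded in $X$. In the first case, its limit in the frame is the weak limit in $X$ after isometries have moved $x_\ell$ to a fixed point. In the second case, it is the weak $H^1_{\rm loc}$ limit of $\eps_\ell^\beta v_\ell(\exp_{x_\ell}\eps_\ell y)$, which lies in $\dot H^1(\RR^n)$. Such limits exist along subsequences. By Lemma~\ref{B}, a concentrating Euclidean bubble and its normalized derivatives converge in their own frame to $\mathsf U$ and its parameter derivatives.

\begin{lemma}\label{sep}
Two sequences of bubbles satisfy $\ip W{W'}\to0$ if and only if
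\begin{equation}\label{sepc}
\frac\eps{\eps'}+\frac{\eps'}\eps+\frac{d(x,x')^2}{\eps\eps'}\to\infty .
\end{equation}
In this case each tends to zero in the frame of the other.
\end{lemma}

\begin{proof}
Assume $\eps\le\eps'$. If the expression is bounded, then $W'\gtrsim\eps^{-\beta}$ on $D(x,\eps)$, so $\int FW'\gtrsim1$. If it diverges, then along subsequences $\eps/\eps'\to0$ or $d(x,x')/\eps'\to\infty$. By \eqref{W} and tightness, $\|W'\|_{L^{p+1}(D(x,R\eps))}\to0$ for each $R$. Hence $\int FW'\to0$. The last claim follows from $\int FW'=\int F'W$ and positivity.
\end{proof}

\section{Interactions}\label{S3}

\subsection{Interaction of two supersolutions}

\begin{lemma}\label{pot}
Let $u,v\in X$ be smooth and positive, with $0\le Pu,Pv\in L^{p_*}$ and $\|u\|,\|v\|\le K$. Put $q=\ip uv$, $V_1=\max\{u,v\}$ and $V_2=\min\{u,v\}$. Then, with constants depending on $K$,
\begin{gather}
\|V_1^{p-1}V_2\|_*\lesssim\Psi(q),\qquad\|V_1^{p-2}V_2^2\|_*\lesssim q^{p/2}\ \text{ if }p\le3,\label{P1}\\
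\int(V_1^{p-1}V_2^2+V_1V_2^p)\lesssim(q^{\frac{p+1}2}+q^2)\Lambda(q).\label{P2}
\end{gather}
\end{lemma}

\begin{proof}
For $t>0$ let $f=\min\{u,tv\}$. The functions $u-f$ and $tv-f$ are the positive and negative parts of $u-tv$, so they are orthogonal. Therefore
\[
\|f\|^2=\int fPu+t\int fPv-tq\le t\int vPu+t\int uPv-tq=tq .
\]
Let $S_j=\{e^j\le u/v<e^{j+1}\}$. Taking $t=e^{j+1}$ and using Sobolev's inequality, we get
\begin{equation}\label{slab}
\|u\|_{L^{p+1}(S_j)}^2\lesssim\min\{1,qe^j\}.
\end{equation}

Next, as in \cite{DFP},
\[
\frac{P\sqrt{uv}}{\sqrt{uv}}=\frac{Pu}{2u}+\frac{Pv}{2v}+\frac14\Bigl|\nabla\log\frac uv\Bigr|^2 .
\]
The ground state identity gives $\int|\nabla\log(u/v)|^2\zeta^2\le4\|\zeta\|^2$ for $\zeta\in C_c^\infty$. Choose $\chi_0\in C_c^\infty(\RR)$, positive on $[0,1]$, with $\sum_{j\in\mathbb Z}\chi_0(\cdot-j)^2=1$. Put $\psi_j=\chi_0(\log(u/v)-j)$. Then
\[
\sum_j\|\zeta\|^2_{L^{p+1}(S_j)}\lesssim\sum_j\|\psi_j\zeta\|^2=\|\zeta\|^2+\int\sum_j|\nabla\psi_j|^2\zeta^2\lesssim\|\zeta\|^2 .
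\]
Let $\sigma>0$. Apply H\"older's inequality on each $S_j$, then \eqref{slab}, and then Cauchy--Schwarz in $j$. This gives
\[
\|u^{p-\sigma}v^\sigma\one_{u\ge v}\|_*^2\lesssim\sum_{j\ge0}e^{-2\sigma j}\min\{1,qe^j\}^p .
\]
Directly from \eqref{slab},
\[
\int_{u\ge v}u^{p+1-\sigma}v^\sigma\lesssim\sum_{j\ge0}e^{-\sigma j}\min\{1,qe^j\}^{\frac{p+1}2}.
\]
Split the sums at $j=\log(1/q)$. Take $\sigma=1,2$ in the first and $\sigma=2,p$ in the second. Exchanging $u$ and $v$ completes the proof.
\end{proof}

\subsection{Bilinear interactions and residual estimates}

From now on we consider sequences of configurations of a fixed type with $Q=Q_\theta\to0$. We omit the index and pass to subsequences freely. Set
\[
\tau=Q\quad(\mu>0),\qquad\tau=Q^{\frac{n-1}{n-2}}\quad(\mu\le0).
\]
Note that $\omega(\eps)\gtrsim\eps^{n-2}$ always, and $\eps^{\beta+2}=o(\omega(\eps))$ if $\mu>0$. Hence, for Euclidean $W_a$ and any $b$,
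\begin{equation}\label{small}
\eps_a^{3/2}Q+\eps_a^{\beta+2}\eps_b^\beta+(Q^{\frac{p+1}2}+Q^2)\Lambda(Q)+\Psi(Q)^2=o(\tau).
\end{equation}

List the Euclidean bubbles first, by nondecreasing scale. List the hyperbolic ones after them, by nondecreasing height $\mathsf y_a$ of the center in a fixed half-space model. Let $\partial_a$ be $\eps_a\partial_{\eps_a}$ in the first case and $\mathsf y_a\partial_{\mathsf y_a}$ in the second. Write $d_{ab}=d(x_a,x_b)$. By \eqref{W}, $|\partial q_{ab}|\lesssim q_{ab}$ for every normalized derivative.

\begin{lemma}\label{tri}
Let $a<b$. If $W_a$ is Euclidean, then
\begin{equation}\label{qexp}
q_{ab}=(A+o(1))\eps_a^\beta W_b(x_a)+O(\eps_a^{\beta+2}\eps_b^\beta),\qquad\partial_aq_{ab}=(\beta+o(1))q_{ab}+o(\tau).
\end{equation}
If $W_a$ is hyperbolic, then $\partial_aq_{ab}\sim q_{ab}\sim e^{-\gamma d_{ab}}$.
\end{lemma}

\begin{proof}
We have $q_{ab}=\int F_aW_b$ and $\partial_aq_{ab}=\int(\partial_aF_a)W_b$. Let $W_a$ be Euclidean. By Lemma~\ref{sep}, $\eps_a=o(\rho_b(x_a))$. Thus \eqref{W} gives $W_b=(1+o(1))W_b(x_a)$ on $D(x_a,R\eps_a)$ for fixed $R$. By \eqref{mean}, \eqref{mass} and \eqref{W},
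\begin{equation}\label{tail}
\int_{r_a>R\eps_a}F_aW_b\lesssim R^{-2}\eps_a^\beta W_b(x_a)+\eps_a^{\beta+2}\eps_b^\beta .
\end{equation}
Letting $R\to\infty$ and using \eqref{mass} proves \eqref{qexp}.

If both bubbles are hyperbolic, then $q_{ab}$ is a function $q(d)$ of $d=d_{ab}\to\infty$. By \eqref{mean} and Lemma~\ref{H}, $q(d)\sim W_b(x_a)\sim e^{-\gamma d}$, and the region $\{r_a>R\}$ contributes a fraction of $q(d)$ that tends to zero with $1/R$, uniformly in $d$. Move $x_b$ directly away from $x_a$. On $D(x_a,R)$, the derivative of $W_b$ is $(-\gamma+o(1))W_b$. Hence $q'/q\to-\gamma$. The half-space distance formula gives
\[
\partial_a\cosh d=\mathsf y_a/\mathsf y_b-\cosh d\le1-\cosh d .
\]
So $-1\le\partial_ad\le-\tanh(d/2)$, and the claim follows.
\end{proof}

Write $\Sigma=\Sigma_\theta$, $L=P-p\Sigma^{p-1}$ and $\bar q=\sum_{a<b}q_{ab}$.

\begin{proposition}\label{res}
For every normalized derivative $Z=\partial W_a$,
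\begin{gather}
\|\cR(\Sigma)\|_*\lesssim\sum_b\|E_b\|_*+\Psi(\bar q)\lesssim\Psi(Q),\qquad\|LZ\|_*+\|(\Sigma^{p-1}-W_a^{p-1})W_a\|_*\lesssim\Psi(Q),\label{R1}\\
\langle\cR(\Sigma),Z\rangle=\langle E_a,Z\rangle-\sum_{b\ne a}\partial q_{ab}+o(\tau).\label{R2}
\end{gather}
If $\mu>0$, then also $\langle\cR(\Sigma),W_a\rangle=O(Q)$.
\end{proposition}

\begin{proof}
With $M=\Sigma^p-\sum_bW_b^p\ge0$, we have
\[
\cR(\Sigma)=\sum_bE_b-M,\qquad LZ=\partial E_a-p(\Sigma^{p-1}-W_a^{p-1})Z .
\]
At each point let $V_1\ge V_2$ be the two largest of the values $W_b$, with $V_2=0$ for a single bubble. Expand about $V_1$, distinguishing whether or not $W_a=V_1$. This gives
\[
M+(\Sigma^{p-1}-W_a^{p-1})W_a\lesssim V_1^{p-1}V_2,\qquad
\Bigl|M-pW_a^{p-1}\sum_{b\ne a}W_b\Bigr|W_a\lesssim V_1^{p-1}V_2^2+V_1V_2^p .
\]
Apply Lemma~\ref{pot} to each pair. With \eqref{E2}, the first inequality proves \eqref{R1}. The second inequality and \eqref{small} give
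\[
\int MZ=\sum_{b\ne a}\int(\partial F_a-\partial E_a)W_b+o(\tau).
\]
It remains to discard the cross terms containing a defect. For Euclidean $W_b$ and $c\ne b$, estimates \eqref{E1}, \eqref{B2} and \eqref{W} give
\[
\int(|E_b|+|\partial E_b|)W_c\lesssim\int F_c\;g*(\rho_b^{3/2}F_b\one_{r_b<1})+\eps_b^{\beta+2}\eps_c^\beta\lesssim\eps_b^{3/2}q_{bc}+\eps_b^{\beta+2}\eps_c^\beta=o(\tau).
\]
This proves \eqref{R2}. The same computation with $W_a$ in place of $Z$ proves the last claim.
\end{proof}

\section{Local stability and sharpness}\label{S4}

\subsection{Orthogonal decomposition and uniform invertibility}

This subsection applies to all $\lambda\le\lamb$. Let $\cX\subset X$ be the orthogonal complement of all normalized derivatives $Z$ of the bubbles of $\theta$. Let $\Pi$ be the projection onto $\cX$, and let $\|f\|_\perp$ be the norm of $f\in X^*$ restricted to $\cX$.

Choose orthonormal bases at the centers. The Gram matrix $G$ of the corresponding $Z$ is uniformly positive definite. Indeed, its diagonal blocks converge to the Gram matrices of the limiting bubbles, and its other entries are $O(\bar q)$ by \eqref{W}. Consequently
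\begin{equation}\label{split}
\|f\|_*\sim\|f\|_\perp+\sum_Z|\langle f,Z\rangle| .
\end{equation}

\begin{lemma}\label{mod}
If $\|u-\Sigma_{\theta_*}\|+Q_{\theta_*}\to0$, there is $\theta$ of the same type with $w=u-\Sigma_\theta\in\cX$ and $\|w\|+Q_\theta\to0$.
\end{lemma}

\begin{proof}
In the product chart about $\theta_*$, put $\Phi_i(t)=\ip{u-\Sigma(t)}{\partial_{t_i}\Sigma(t)}$. The $C^2$ bounds give $\Phi(0)\to0$ and $D\Phi(t)=-G+O(|t|)+o(1)$. So $t\mapsto t+G^{-1}\Phi(t)$ is a contraction on a fixed small ball, with a fixed point $t\to0$. Finally, $Q_{\theta(t)}\sim Q_{\theta_*}$.
\end{proof}

\begin{lemma}\label{inv}
If $Q$ is small, then $\|w\|\lesssim\|Lw\|_\perp$ for all $w\in\cX$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence with $Q\to0$, $\|w\|=1$ and $\|Lw\|_\perp\to0$. By \eqref{R1} and \eqref{split}, $\|Lw\|_*\to0$.

Let $w_a$ be the limit of $w$ in the frame of $W_a$. A compactly supported test function in this frame is $O(W_a)$. So \eqref{R1} allows us to replace $\Sigma^{p-1}$ by $W_a^{p-1}$ in the weak formulation. Hence $w_a$ solves the equation linearized at $H$ or at $\mathsf U$. By tightness, the conditions $\int w\,\partial F_a=0$ pass to the limit. Lemma~\ref{H} and the nondegeneracy of $\mathsf U$ \cite{BE} give $w_a=0$.

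Rellich's theorem and tightness now yield $\int W_a^{p-1}w^2\to0$ for every $a$. Thus $1=\langle Lw,w\rangle+p\int\Sigma^{p-1}w^2\to0$, a contradiction.
\end{proof}

Write $\cR(\Sigma+w)=\cR(\Sigma)+Lw-N(w)$. For $\|w\|,\|w'\|\le1$, H\"older's inequality gives
\[
\|N(w)-N(w')\|_*\lesssim(\|w\|+\|w'\|)^{\min\{1,p-1\}}\|w-w'\| .
\]
Separating the cases $|w|\le\Sigma/2$ and $|w|>\Sigma/2$ gives $|N(w)|\Sigma\lesssim\Sigma^{p-1}w^2+|w|^{p+1}$. Hence $\int|N(w)|\Sigma\lesssim\|w\|^2$.

Let $u=\Sigma+w$ with $w\in\cX$ and $\|w\|\to0$, and write $\Gamma=\Gamma(u)$. Lemma~\ref{inv} and \eqref{R1} yield
\begin{gather}
\|w\|\lesssim\Gamma+\|\cR(\Sigma)\|_*\lesssim\Gamma+\Psi(Q),\label{wbd}\\
\langle\cR(u),Z\rangle=\langle\cR(\Sigma),Z\rangle+O(\|w\|^2+\Psi(Q)^2).\label{pair}
\end{gather}
Combining these with \eqref{R2} and \eqref{small}, we obtain the \emph{reduced equations}
\begin{equation}\label{red}
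-\langle E_a,\partial W_a\rangle+\sum_{b\ne a}\partial q_{ab}=O(\Gamma)+o(\tau)
\end{equation}
for every normalized derivative $\partial$ of $W_a$.

\subsection{Quantitative estimates and sharpness}

\begin{proof}[Proof of Theorem~\ref{T1}]
By contradiction, it suffices to prove the estimates along sequences as in Lemma~\ref{mod}. Put $\omega_a=\omega(\eps_a)$ for Euclidean bubbles and $\omega_a=0$ for hyperbolic ones. Take $\partial=\partial_a$ in \eqref{red}. Proposition~\ref{E} and Lemma~\ref{tri} give
\[
\omega_a+\sum_{b>a}q_{ab}\lesssim\Gamma+\sum_{b<a}q_{ab}+o(Q).
\]
Induction on $a$ yields $Q\lesssim\Gamma+o(Q)$, so $Q\lesssim\Gamma$. By \eqref{wbd}, \eqref{R1} and \eqref{E2},
\[
\|w\|\lesssim\Gamma+\Psi(\bar q)\lesssim\Psi(\Gamma).
\]
If $m+k=1$, then $\bar q=0$. If $m=k=1$ and $n\ge7$, then $\bar q\lesssim\eps_1^\beta$ by \eqref{qexp}. In that case $\Psi(\bar q)\lesssim\eps_1^{(n+2)/4}\le\omega_1\lesssim\Gamma$. So the rate is linear in both cases.

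Finally, $LW_a=(1-p)F_a+O_*(\Psi(Q))$ by \eqref{R1} and \eqref{E2}. Testing $\cR(u)$ with $W_a$ gives $|\ip w{W_a}|\lesssim\Gamma+Q+\Psi(Q)^2+\|w\|^2\lesssim\Gamma$.
\end{proof}

The next two lemmas hold for all $\lambda\le\lamb$.

\begin{lemma}\label{far}
If $Q\to0$ and $\|\psi\|\to0$, then $\dist(\Sigma+\psi,\cM)\ge\|\Pi\psi\|-C\|\psi\|^2$.
\end{lemma}

\begin{proof}
It suffices to consider $\Sigma'=\sum_bW_b'\in\cM$ with $\|\Sigma+\psi-\Sigma'\|\le\|\psi\|$. Then $\|\Sigma'-\Sigma\|\to0$. Bubbles have positive pairings and norms bounded below, so the number of terms is bounded.

In the frame of $W_a$, the terms $W_b'$ that satisfy \eqref{sepc} with $W_a$ tend to zero. The others converge to bubbles whose sum is $\mathsf U$ or $H$. In a hyperbolic frame none of these limits is a Euclidean bubble. Indeed, its source decays like $e^{-p\beta r}$ and so cannot be dominated by $H^p\sim e^{-p\gamma r}$. Thus in either frame the limits $v_i$ are positive solutions with $(\sum v_i)^p=\sum v_i^p$. So there is exactly one, and it equals the limit of $W_a$.

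This matches each $W_a$ with a term $W_a(t_a)$ of $\Sigma'$, where $t_a\to0$. By Lemma~\ref{sep}, different $a$ give different terms. The remaining terms have sum tending to zero in $X$, so there are none. Hence $\Sigma'=\Sigma(t)$ with $t\to0$. Taylor's formula and the Gram bound give $|t|\lesssim\|\psi\|$ and $\|\Pi(\Sigma'-\Sigma)\|\lesssim|t|^2$. Applying $\Pi$ to $\Sigma+\psi-\Sigma'$ finishes the proof.
\end{proof}

\begin{lemma}\label{crit}
Consider configurations of type $(m',k')$ with $0<Q\to0$, and numbers $t$ such that
\[
\tau+\sum_Z|\langle\cR(\Sigma),Z\rangle|\lesssim t=o(\|\cR(\Sigma)\|_*).
\]
For every admissible type $(m,k)$ with $m\ge m'$ and $k\ge k'$, there are $u\ge0$ and $\tilde\theta$ of that type with
\[
\|u-\Sigma_{\tilde\theta}\|+Q_{\tilde\theta}\to0,\qquad\Gamma(u)\lesssim t,\qquad\dist(u,\cM)\gtrsim\|\cR(\Sigma)\|_* .
\]
\end{lemma}

\begin{proof}
Fix one configuration of the sequence and add a bubble $W$ whose center escapes (if hyperbolic) or whose scale tends to zero (if Euclidean). Then $W$ and $\partial W$ tend weakly to zero. By \eqref{P1} and \eqref{E2}, $\cR(\Sigma+W)\to\cR(\Sigma)$ in $X^*$. So bubbles can be added one at a time while preserving the hypotheses, and we may assume $(m',k')=(m,k)$.

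By \eqref{split}, $\|\cR(\Sigma)\|_\perp\sim\|\cR(\Sigma)\|_*$. The form of $L$ is symmetric, so Lemma~\ref{inv} makes it invertible on $\cX$. The contraction principle gives $\psi\in\cX$ with $\|\cR(\Sigma+\psi)\|_\perp=0$ and $\|\psi\|\sim\|\cR(\Sigma)\|_\perp$. For $v=\Sigma+\psi$, estimates \eqref{split}, \eqref{pair} and \eqref{small} give $\Gamma(v)\lesssim t$.

Testing with $v_-$ gives $\|v_-\|^2\le\|v_-\|_{p+1}^{p+1}+\Gamma(v)\|v_-\|$. Since $v_-\le|\psi|$, it follows that $\|v_-\|\lesssim t$. Take $u=v_+$. Then $\Gamma(u)\lesssim t$ because $\cR$ is Lipschitz on bounded sets, and Lemma~\ref{far} bounds the distance.
\end{proof}

We also need a lower bound for dual norms. Suppose that $f\ge0$, and that $f\ge c_i\varsigma_i^{-\beta-2}$ on disjoint balls of radii $\varsigma_i\le1$. Since $g>0$,
\begin{equation}\label{balls}
\|f\|_*^2=\int f\,(g*f)\gtrsim\sum_ic_i^2 .
\end{equation}

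\begin{proof}[Proof of Theorem~\ref{T3} for $\lambda>\lambda_c$]
In all examples $\dist(u,\cM)>0$, so $\Gamma(u)>0$ by the upper bounds.

Suppose that the rate is linear. Take any sequence with $Q\to0$, and let $u=(1+t)\Sigma$ with $\Psi(Q)<t\to0$. Then $\Gamma(u)\lesssim t$. Passing to the limit in each frame gives $\ip\Sigma Z\to0$, so $\|\Pi\Sigma\|\gtrsim1$. Lemma~\ref{far} yields $\dist(u,\cM)\gtrsim t$.

In the other cases $p\le2$, and the type contains one of the following pairs. Write $q=q_{12}$.

(i) Two hyperbolic bubbles at distance $d\to\infty$. On unit balls centered on the connecting segment, $W_1W_2\sim e^{-\gamma d}\sim q$. At the midpoint, also $W_1\sim W_2$.

(ii) Two Euclidean bubbles of scale $\eps$ at distance $d=\eps^{1-1/n}$. Then $q\sim(\eps/d)^{n-2}$. For $\eps\le r_1\le d/2$ we have $W_1W_2\sim qr_1^{2-n}$. Where $r_1\sim d$ in this range, also $W_1\sim W_2$.

(iii) For $n=6$, one bubble of each kind with the same center. Then $q\sim\eps^2$, and $W_1W_2\sim qr^{-4}$ for $\eps\le r\le1$.

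In each case $Q\sim q$, and $M\gtrsim\max\{W_1,W_2\}^{p-1}\min\{W_1,W_2\}$. If $p<2$, apply \eqref{balls} to one ball on which $W_1\sim W_2$. If $p=2$, apply it to a number $\sim\Lambda(q)$ of disjoint balls. These are unit balls in (i), and balls of radius $r/4$ at distances $r=4^j\eps$ from the center in (ii) and (iii). We obtain $\|M\|_*\gtrsim\Psi(q)$. By \eqref{E2}, $\|\cR(\Sigma)\|_*\gtrsim\Psi(Q)$. By \eqref{R2}, Lemma~\ref{crit} applies with $t=Q$.
\end{proof}

\section{Stability at and below the conformal threshold}\label{S5}

In this section $\mu\le0$. All bubbles are Euclidean, and we write $B_a=W_a$, $\eps=\eps_k=\max_a\eps_a$ and $\omega=\omega(\eps)$. Note that $\eps^{n-1}\lesssim\tau$.

\subsection{The center equations}

Put $\bar d_{ab}=\eps_a+\eps_b+d_{ab}$ and $\tilde q_{ab}=(\eps_a\eps_b)^\beta g(\bar d_{ab})$. By \eqref{B1} and \eqref{qexp},
\begin{equation}\label{qt}
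\tilde q_{ab}\lesssim q_{ab}\lesssim\tilde q_{ab}+\eps^n .
\end{equation}
Besides the scales, $q_{ab}$ depends only on $d=d_{ab}$.

\begin{lemma}\label{force}
We have $|\partial_dq_{ab}|\lesssim q_{ab}/\min\{1,\bar d_{ab}\}$. If $\eps_a\sim\eps_b\sim\eps$, $d/\eps\to\infty$ and $d\lesssim1$, then $-\partial_dq_{ab}\sim q_{ab}/d$.
\end{lemma}

\begin{proof}
Assume $\eps_b\le\eps_a$ and differentiate $x_a$ in $q_{ab}=\int F_bB_a$. If $d\le4\eps_a$, use $|\nabla B_a|\lesssim B_a/\eps_a$. Otherwise put $\varsigma=\min\{1,d\}$. Outside $D(x_a,\varsigma/2)$ we have $|\nabla B_a|\lesssim B_a/\varsigma$. On this ball $F_b$ is comparable to a constant, and $\int|\nabla B_a|\lesssim\eps_a^\beta\varsigma\sim\varsigma^{-1}\int B_a$. This proves the first claim.

In the second situation $q_{ab}\sim\eps^{n-2}g(d)$. The same argument and \eqref{tail} bound the contribution of $\{r_b>R\eps_b\}$ by $C(R^{-2}+\eps^2)q_{ab}/d$. On $D(x_b,R\eps_b)$ we have $\partial_dr_a=1+o(1)$. There the derivative of \eqref{newton} gives $-B_a'\sim\eps^\beta g(d)/d$, because its second term is $O(\eps^{\beta+2}d^{-n})$. Choosing $R$ large proves the claim.
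\end{proof}

\begin{proposition}\label{tau}
Let $u=\Sigma+w$ be as in Lemma~\ref{mod}. Then $\tau\lesssim\Gamma$, and $q_{ab}\lesssim\omega(\eps_a)+\Gamma$ for $a<b$. If $k=1$, then $Q\lesssim\Gamma$.
\end{proposition}

\begin{proof}
Now $-s(\eps_a)\sim\omega(\eps_a)$. The scale equations in \eqref{red}, Lemma~\ref{tri}, and induction on $a$ give
\begin{equation}\label{scale}
q_{ab}\lesssim\omega(\eps_a)+\Gamma+o(\tau)\quad(a<b),\qquad\omega(\eps_a)\lesssim\sum_{b\ne a}q_{ab}+\Gamma+o(\tau).
\end{equation}
This settles $k=1$, and it remains to prove $\tau\lesssim\Gamma$.

Suppose that $\Gamma=o(\tau)$. Then $Q\sim\omega$. Put $d_*=\eps Q^{-1/(n-2)}$, so that
\[
d_*/\eps\to\infty,\qquad d_*\lesssim1,\qquad Q=(\eps/d_*)^{n-2},\qquad\tau=(\eps/d_*)^{n-1}.
\]
We may assume that all ratios $\eps_a/\eps$ and $d_{ab}/d_*$ converge in $[0,\infty]$. Define the cluster
\[
\mathcal A=\{a:\eps_a\sim\eps,\ d_{ak}\lesssim d_*\}.
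\]
By \eqref{scale}, $q_{bk}\gtrsim Q$ for some $b<k$. Then \eqref{scale} gives $\eps_b\sim\eps$, and \eqref{qt} gives $d_{bk}\lesssim d_*$. So $\mathcal A$ has at least two elements. For distinct $a,b\in\mathcal A$, the bound $q_{ab}\le Q$ forces $d_{ab}\sim d_*$. Lemma~\ref{force} then gives $-\eps_a\partial_dq_{ab}\sim\tau$.

We claim that $\eps_a|\partial_dq_{ab}|=o(\tau)$ for $a\in\mathcal A$ and $b\notin\mathcal A$. With $\sigma=\eps_b/\eps$, Lemma~\ref{force} and \eqref{qt} give
\[
\eps_a|\partial_dq_{ab}|\lesssim f+\eps^n,\qquad f=\sigma^\beta(\eps/\bar d_{ab})^{n-1}.
\]
If $d_{ab}/d_*\to\infty$, then $f=o(\tau)$. Otherwise $\sigma\to0$ and $\tilde q_{ab}\sim\sigma^\beta(\eps/\bar d_{ab})^{n-2}$. Therefore
\[
f\lesssim\min\bigl\{\tilde q_{ab},\ \sigma^{-1/2}\tilde q_{ab}^{\frac{n-1}{n-2}}\bigr\},\qquad\tilde q_{ab}\lesssim\omega(\eps_b)+o(\tau)\lesssim\sigma Q+o(\tau).
\]
If $\sigma Q$ is the larger of the last two terms, the second bound for $f$ gives $f\lesssim\sigma^{1/2}\tau$. If not, the first gives $f=o(\tau)$. This proves the claim.

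Choose $a\in\mathcal A$ with $d_{ak}$ maximal, and move $x_a$ directly away from $x_k$ at unit speed. For $b\in\mathcal A\setminus\{a\}$, the derivative of $d_{ab}$ is the cosine of the angle at $x_a$ in the triangle $x_kx_ax_b$. By comparison with the Euclidean triangle, it is at least
\[
\frac{d_{ak}^2+d_{ab}^2-d_{bk}^2}{2d_{ak}d_{ab}}\ge\frac{d_{ab}}{2d_{ak}}\gtrsim1 .
\]
Thus the terms with $b\in\mathcal A$ in this center equation have one sign and size $\sim\tau$. The other terms are $o(\tau)$, and the defect term vanishes. This contradicts \eqref{red}.
\end{proof}

\subsection{Cancellation in low dimensions}

In four cases, the balance in the scale equations also cancels the leading part of the residual.

\begin{lemma}\label{canc}
Let $u$ be as in Proposition~\ref{tau}. Then $\|\cR(\Sigma)\|_*\lesssim\Psi(\Gamma)+\vartheta$, where
\[
\vartheta=\begin{cases}\eps^2,&\mu<0,\ n=4,\\ \eps^3\sqrt{|\log\eps|},&\mu=0,\ n=4,\\ \eps^{\beta+2},&\mu=0,\ n=5,6.\end{cases}
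\]
\end{lemma}

\begin{proof}
Let $\delta=\eps^{1/20}$ if $\mu<0$, and let $\delta$ be a small constant if $\mu=0$. Call a pair \emph{near} if $d_{ab}<2\delta$, and \emph{far} otherwise.

We first show that near pairs satisfy $q_{ab}\lesssim\Gamma$. For $a<b$, \eqref{qt} gives $q_{ab}\gtrsim(\eps_a/\delta)^{n-2}$. So the term $\omega(\eps_a)$ in Proposition~\ref{tau} can be absorbed if $\mu=0$, or if $\mu<0$ and $\eps_a\ge\eps^2$. In the remaining case, $\omega(\eps_a)\le\eps^3\lesssim\Gamma$.

On $D_a=D(x_a,\delta)$ define
\[
v_a=B_a-U_a+\sum_{b\text{ far from }a}B_b,\qquad t_a=v_a(x_a).
\]
On $D_a$, both $B_a-U_a$ and the far bubbles are $O(\nu)$, where $\nu=\eps^\beta\delta^{2-n}$. Moreover,
\begin{equation}\label{osc}
|v_a-t_a|\lesssim\eps^\beta\delta^{1-n}r_a+\one_{\mu<0}\,\eps_a\log(1+r_a/\eps_a).
\end{equation}
For the far bubbles this follows from \eqref{B2}. For $B_a-U_a$ use \eqref{exact} if $\mu=0$. If $\mu<0$, integrate $|\Delta(B_a-U_a)|\lesssim U_a$ radially to get $|(B_a-U_a)'|\lesssim\eps_a/\rho_a$.

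Let $M_{ab}=(B_a+B_b)^p-B_a^p-B_b^p$. With $V_1,V_2$ as in Proposition~\ref{res}, we have $|M-\sum_{a<b}M_{ab}|\lesssim V_1^{p-2}V_2^2$, since $2\le p\le3$. By \eqref{P1}, this difference has dual norm $\lesssim\bar q^{p/2}\lesssim\omega^{p/2}+\Gamma\lesssim\vartheta+\Gamma$. Near pairs have $\|M_{ab}\|_*\lesssim\Psi(\Gamma)$.

For a far pair, the part of $M_{ab}$ outside $D_a\cup D_b$ is $O_*((\eps/\delta)^{\beta+2})$. So is the part of $E_a$ outside $D_a$. On $D_a$,
\[
|M_{ab}-pU_a^{p-1}B_b|+|E_a+pU_a^{p-1}(B_a-U_a)|\lesssim U_a^{p-2}\nu^2+\nu^p .
\]
By \eqref{hardy}, the right side is $O_*(\eps^{\beta+2}\delta^{-n-2})=O_*(\vartheta)$. By \eqref{hardy} and \eqref{osc}, also $U_a^{p-1}(v_a-t_a)\one_{D_a}=O_*(\vartheta)$. We conclude that
\begin{equation}\label{lead}
\cR(\Sigma)=-p\sum_at_aU_a^{p-1}\one_{D_a}+O_*(\Psi(\Gamma)+\vartheta).
\end{equation}

Now insert \eqref{E3} into the scale equation for $B_a$. Near pairs contribute $O(\Gamma)$. The remaining integrals over the complement of $D_a$ are $O(\eps^n\delta^{-n-2})$. Since this and $\eps\omega$ are $O(\tau)$, we obtain $\int_{D_a}v_a\cD F_a=O(\Gamma)$. By \eqref{mass} and \eqref{osc},
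\[
\eps_a^\beta|t_a|\lesssim\Gamma+\int_{D_a}|v_a-t_a|F_a\lesssim\Gamma+\eps^{n-1}+\one_{\mu<0}\,\eps^2\lesssim\Gamma+\one_{\mu<0}\,\eps^2 .
\]
For $n=4,5$, \eqref{hardy} gives $\|U_a^{p-1}\one_{D_a}\|_*\lesssim\eps_a^\beta$, and \eqref{lead} proves the lemma. For $n=6$ it gives $\eps_a^2\sqrt{|\log\eps_a|}$. If $\eps_a\ge\Gamma$, the corresponding term of \eqref{lead} is $O_*(\Psi(\Gamma))$. If $\eps_a<\Gamma$, it is $O_*(\Gamma)$, because $|t_a|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Argue along sequences. Proposition~\ref{tau} is the first estimate. For $k=1$, combine $Q\lesssim\Gamma$ with \eqref{wbd} and \eqref{E2}. For $k\ge2$, \eqref{wbd} gives $\|w\|\lesssim\Psi(\Gamma^{\frac{n-2}{n-1}})$. This is the stated rate except in the four cases of Lemma~\ref{canc}. In those cases, $\omega^{\frac{n-1}{n-2}}\lesssim\Gamma$ implies $\Psi(\Gamma)+\vartheta\lesssim\Theta_{0,k}(\Gamma)$, and \eqref{wbd} applies again.
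\end{proof}

\subsection{Balanced pairs and sharpness}

\begin{proof}[Proof of Theorem~\ref{T3} for $\lambda\le\lambda_c$]
The linear rates are treated by $u=(1+t)\Sigma$, as in Section~\ref{S4}. Let $k=1$, $\mu=0$ and $n\ge6$. By \eqref{exact}, $E\ge0$, and $E\gtrsim\eps^{\beta+2}\rho^{-4}$ on $\{r\le1\}$. So \eqref{balls} gives $\|E\|_*\gtrsim\Psi(\omega)$, and Lemma~\ref{crit} applies with $t=\omega$.

For $k\ge2$, take two bubbles of scale $\eps\to0$ at distance $d=\kappa d_*$, where $d_*=\eps\omega^{-1/(n-2)}$. By \eqref{qexp} and \eqref{qt}, for fixed $\kappa$ we have $\partial_1q_{12}\sim\eps^{n-2}g(\kappa d_*)$. Since $-s(\eps)\sim\omega$, the continuous function $s(\eps)+\partial_1q_{12}$ is positive for a small fixed $\kappa$ and negative for a large one. Choose a zero between them. Then $d\sim d_*$ and $Q\sim\omega$.

By symmetry, $s(\eps)+\partial_2q_{12}=0$ as well. Thus \eqref{R2} and Lemma~\ref{force} give $\langle\cR(\Sigma),Z\rangle=O(\tau)$ for all $Z$. By Lemma~\ref{crit} with $t=\tau$, it suffices to show that $\|\cR(\Sigma)\|_*\gtrsim\Theta_{0,2}(\tau)$. There are four cases.

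\emph{Case 1: $\mu<0$, $n\ge6$.} The argument for the pair (ii) in Section~\ref{S4} applies and gives $\|\cR(\Sigma)\|_*\gtrsim\Psi(\omega)\sim\Theta_{0,2}(\tau)$.

\emph{Case 2: $\mu<0$, $n=4,5$.} Here $\Theta_{0,2}(\tau)\sim\eps^2$. Put $\zeta_0=\eps^{-\beta}\chi(r_1/\eps)$ and $\zeta=U_1^{1-p}P\zeta_0$. Then $\|\zeta\|\lesssim1$ and $|\zeta|\lesssim\eps^{-\beta}$. On $D(x_1,3\eps)$, the function $v=\Sigma-U_1$ is $O(\omega\eps^{-\beta})$ and satisfies $Pv=\mu U_1+F_2$. There both $F_2$ and $\cR(\Sigma)+pU_1^{p-1}v$ are $O(\omega^2\eps^{-\beta-2})$. Hence
\[
\langle\cR(\Sigma),\zeta\rangle=-p\int vP\zeta_0+O(\omega^2)=p|\mu|\int U_1\zeta_0+O(\omega^2)\sim\eps^2 .
\]

\emph{Case 3: $\mu=0$, $n\ge5$.} Here $d\sim1$ and $\Theta_{0,2}(\tau)\sim\eps^{\beta+2}$. For large $r_1$, \eqref{exact} gives $\Sigma\lesssim\eps^\beta e^{-(\beta+1)r_1}$, whereas $U_1\sim\eps^\beta e^{-\beta r_1}$. So $\cR(\Sigma)=U_1^p+U_2^p-\Sigma^p\gtrsim\eps^{\beta+2}$ on a unit ball at a large fixed distance. Test with a bump function on that ball.

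\emph{Case 4: $\mu=0$, $n=4$.} Here $\Theta_{0,2}(\tau)\sim\eps^3\sqrt{|\log\eps|}$. By \eqref{exact}, $v=\Sigma-U_1$ has $C^2$ norm $O(\eps)$ on a fixed ball $D(x_1,3\delta)$, and $|\nabla v(x_1)|\sim\eps$. Use normal coordinates $y$ with first axis along $\nabla v(x_1)$. On this ball,
\[
\cR(\Sigma)=-3U_1^2\bigl(v(x_1)+|\nabla v(x_1)|y_1\bigr)+O(\eps^3\rho_1^{-2}).
\]
The odd function $\zeta=y_1(\eps^2+|y|^2)^{-1}\chi(|y|/\delta)$ satisfies $\|\zeta\|^2\lesssim|\log\eps|$ and $-\langle\cR(\Sigma),\zeta\rangle\sim\eps^3|\log\eps|$. This gives the required bound.
\end{proof}

\section{Positive profiles and global stability}\label{S6}

For $\lambda_c<\lambda<\lamb$, the following proposition is contained in \cite[Theorem 1.4]{WYY}, which builds on \cite{BS}. We give a proof that includes the endpoint.

\begin{proposition}\label{PS}
Let $\lambda\le\lamb$. If $u_\ell\ge0$ is bounded in $X$ and $\Gamma(u_\ell)\to0$, then along a subsequence $\|u_\ell-\Sigma_{\theta_\ell}\|+Q_{\theta_\ell}\to0$, where $\theta_\ell$ has a fixed type and may be empty.
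\end{proposition}

\begin{proof}
Start from the empty configuration. Suppose that $Q_\theta\to0$ and that $w=u-\Sigma$ tends to zero in the frame of each $W_a$. By tightness, $\ip w{W_a}\to0$ and $\int\Sigma^{p-1}w^2\to0$. In particular,
\begin{equation}\label{en}
\|u\|^2=\sum_a\|W_a\|^2+\|w\|^2+o(1).
\end{equation}
Testing $\cR(u)-\cR(\Sigma)\to0$ with $w$ gives $\|w\|^2\lesssim\|w\|_{p+1}^{p+1}+o(1)$. If $\|w\|_{p+1}\to0$, we are done. Assume instead that $\|w\|_{p+1}\gtrsim1$.

Cover $\HH^n$ by unit balls $D_i$ with bounded overlap, and fix $2<s<p+1$. The local Sobolev inequality gives
\[
\|w\|_{L^{p+1}(D_i)}\lesssim\|\nabla w-\gamma w\nabla\log\mathsf y\|_{L^2(D_i)}+\|w\|_{L^s(D_i)}.
\]
By \eqref{gs}, $\sum_i\|w\|^s_{L^{p+1}(D_i)}\lesssim\|w\|^s$. Hence $\sup_i\|w\|_{L^{p+1}(D_i)}\gtrsim1$.

A bounded sequence in $\dot H^1(\RR^n)$ that does not tend to zero in $L^{2n/(n-2)}$ has a nonzero weak limit after translations and dilations, along a subsequence \cite{Ge}. Apply this to a cutoff of $w$ around such a ball. The supports are bounded, so the scales are bounded above. We obtain a frame in which $w$ has a nonzero limit.

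This frame satisfies \eqref{sepc} with every $W_a$, since $w$ tends to zero in their frames. So $\Sigma$ tends to zero in it. The limit of $w$ therefore equals the limit of $u$, and it is a nonzero nonnegative solution of the limiting equation. By elliptic regularity and the maximum principle it is smooth and positive. It is an Aubin--Talenti bubble \cite{CGS} or, only if $\mu>0$, a hyperbolic bubble \cite{MS}.

Add the corresponding bubble to $\theta$. Lemma~\ref{sep} shows that the inductive hypothesis is preserved. By \eqref{en}, the process stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
By \eqref{en}, only finitely many types occur when $\|u\|\le K$. Proposition~\ref{PS} and a contradiction argument show that, for small $\Gamma(u)$, either \eqref{hyp} holds for one of these types or $\|u\|$ is small. In the latter case, $\|u\|^2\le\|u\|_{p+1}^{p+1}+\Gamma(u)\|u\|$ gives $\|u\|\lesssim\Gamma(u)$. In the former, apply Theorem~\ref{T1} or~\ref{T2}, noting that $\Theta_{m,k}\lesssim\Theta_{0,2}$ near zero. If $\Gamma(u)$ is not small, use $\dist(u,\cM)\le K$.
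\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
Existence and uniqueness of $H$ are proved in \cite{MS}, and nondegeneracy in \cite{GS}, so Lemma~\ref{H} holds. Lemma~\ref{pot} uses only \eqref{gs} and the embedding $X\subset L^{p+1}$. All scales equal one and all defects vanish. With $\tau=Q$, the hyperbolic parts of Sections~\ref{S3} and~\ref{S4} use no relation between $p$ and $n$. They give Theorem~\ref{T1}, and they give Theorem~\ref{T3} through the linear example and the pair (i). In Proposition~\ref{PS}, Rellich's theorem replaces \cite{Ge} and yields a frame of scale one. The global estimate follows as above.
\end{proof}

\end{document}
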